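\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\z}{\zeta}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title[A short proof of H\"older regularity]{A short proof of the H\"older regularity of signed solutions to a doubly degenerate equation}
\author{Claude}
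\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the interior H\"older estimate of B\"ogelein, Duzaar, Liao and Sch\"atzler for signed solutions to parabolic equations modeled on
\[
\partial_t\big(|u|^{q-1}u\big)-\Delta_pu=0,\qquad p>2,\quad 0<q<p-1.
\]
A logarithmic estimate selects one time slice on which the solution stays away from one end of its range, outside a set of small measure. One De Giorgi iteration, started from that slice, then reduces the oscillation. The argument makes no distinction between solutions near zero and away from zero. It uses neither the expansion of positivity nor the regularity theory of the parabolic $p$-Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

This note concerns the H\"older continuity of sign-changing solutions to equations whose prototype is
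\[
\partial_t\big(|u|^{q-1}u\big)-\dvg\big(|Du|^{p-2}Du\big)=0
\]
in a cylinder $E_T:=E\times(0,T]$ over an open set $E\subset\rr^N$. We work throughout in the doubly degenerate range $p>2$, $0<q<p-1$. H\"older continuity in this range is a theorem of B\"ogelein, Duzaar, Liao and Sch\"atzler \cite{BDLS}, and our aim is to give a simpler proof of it.

In the same generality as \cite{BDLS}, we consider
\begin{equation}\label{eq:pde}
\partial_t\big(|u|^{q-1}u\big)-\dvg\bA(x,t,u,Du)=0\quad\text{weakly in }E_T.
\end{equation}
The Carath\'eodory function $\bA\colon E_T\times\rr^{N+1}\to\rr^N$ is only required to satisfy
\begin{equation}\label{eq:structure}
\bA(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\bA(x,t,u,\xi)|\le C_1|\xi|^{p-1}
\end{equation}
for a.e.\ $(x,t)\in E_T$ and all $(u,\xi)\in\rr\times\rr^N$, with constants $C_o,C_1>0$. We call $\{N,p,q,C_o,C_1\}$ the \emph{data}. The letter $\gm$ stands for constants larger than $1$ that depend on the data alone and may differ between occurrences. Weak solutions are defined in Section~\ref{S:def}.

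\subsection{Interior Regularity}
For a bounded solution $u$, let $M:=\|u\|_{\infty,E_T}$. The intrinsic distance of a compact set $\cK\subset E_T$ from the parabolic boundary $\Gamma:=\partial E_T\setminus(\overline E\times\{T\})$ is
\[
\dist_p(\cK;\Gamma):=\inf_{(x,t)\in\cK,\ (y,s)\in\Gamma}\Big\{|x-y|+M^{\frac{p-q-1}p}|t-s|^{\frac1p}\Big\}.
\]
We prove the following statement, which is \cite[Theorem~1.1]{BDLS}.

\begin{theorem}\label{Thm:main}
Let $p>2$ and $0<q<p-1$. There are constants $\gm>1$ and $\beta\in(0,1)$, depending only on the data, with the following property. Every bounded, local, weak solution $u$ to \eqref{eq:pde}--\eqref{eq:structure} has a continuous representative in $E_T$, and
\[
|u(x_1,t_1)-u(x_2,t_2)|\le\gm M\bigg(\frac{|x_1-x_2|+M^{\frac{p-q-1}p}|t_1-t_2|^{\frac1p}}{\dist_p(\cK;\Gamma)}\bigg)^{\beta}
\]
whenever $\cK\subset E_T$ is compact and $(x_1,t_1),(x_2,t_2)\in\cK$.
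\end{theorem}

The function $b(\sigma)=|\sigma|^{q-1}\sigma$ enters the proof through one property only. It is continuous and strictly increasing on $\rr$, and there are $c_o\in(0,1]$ and $1\le m<p-1$ such that
\begin{equation}\label{eq:B}\tag{\bf B}
\frac{|b(I)|}{|b(J)|}\ge c_o\bigg(\frac{|I|}{|J|}\bigg)^{m}\qquad\text{for all intervals }I\subset J.
\end{equation}
Here and below, the intervals $I,J$ are compact and have positive length. We check \eqref{eq:B} in Appendix~\ref{App}, with $m=\max\{1,q\}$ and $c_o=c_o(q)$. Thus the condition $m<p-1$ describes exactly the range of Theorem~\ref{Thm:main}.

\begin{remark}
The proof therefore also covers bounded solutions to $\partial_tb(u)-\dvg\bA=0$, in the sense of \eqref{eq:a}--\eqref{eq:weak} below, for any continuous, strictly increasing $b$ satisfying \eqref{eq:B}. In that case $c_o$ and $m$ replace $q$ in the data, and $2M^{p-1}/(b(M)-b(-M))$ replaces $M^{p-q-1}$. The separate boundary results \cite[Theorems~1.2--1.4]{BDLS} are not treated in this note.
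\end{remark}

\subsection{Novelty and Significance}
For $q=1$, H\"older continuity is due to DiBenedetto \cite{DB86}. Later proofs include that of Gianazza, Surnachev and Vespri \cite{GSV}, built on the ideas behind the expansion of positivity in \cite{DGV}, and that of Hwang and Lieberman \cite{HL}. For early work on doubly nonlinear equations, see \cite{PV}. Signed solutions are studied in \cite{BDL} for $q=p-1$, in \cite{BDLS} for the present range, and in \cite{LS} for the doubly singular range. The mixed ranges were settled recently in \cite{Sk,CHSL}.

These works on signed solutions follow a common plan, described in \cite[Section~1.3]{CHSL}. Where $u$ is far from zero compared with its oscillation, one invokes the theory of the parabolic $p$-Laplacian. Near zero, one goes through measure theoretical alternatives. In \cite{BDLS} this takes three De Giorgi type lemmas, together with either the expansion of positivity or a further chain of three lemmas. Afterwards the two regimes have to be joined.

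Our proof replaces this plan by two lemmas, both proved in full. It rests on three observations.
\begin{enumerate}
\item Condition \eqref{eq:B} is preserved by affine changes of $u$, although the class of powers is not. If $u$ takes values in $J$, the time scale $|b(J)|/|J|^{p-1}$ reduces matters to $0\le u\le1$, wherever $J$ lies. The value zero then plays no special role.
\item On a long enough cylinder there is a time slice on which $\{u<\eps\}$ or $\{u>1-\eps\}$ has small measure (Lemma~\ref{Lm:slice}). No prior measure information is needed, and the two cases are exchanged by $u\mapsto1-u$.
\item Small measure of $\{u<k\}$ on one slice gives $u\ge k/2$ after a waiting time depending on $k$ (Lemma~\ref{Lm:DG}). This hypothesis passes to all lower levels, and the waiting time tends to infinity as $k\downarrow0$. So the same lemma covers all sufficiently late times.
\end{enumerate}
There is no measure shrinking over dyadic levels and no exponential change of variables. The case $q=1$ is proved along with the others.

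Several ingredients are borrowed. The iteration is De Giorgi's \cite{DG}, with starting times chosen by averaging as in \cite{CV}. Intrinsic scaling, and the use of a long cylinder to absorb the initial energy, come from \cite{DB86}. Lemma~\ref{Lm:DG} is a relative of the De Giorgi lemmas with pointwise initial data in \cite[Chapter~3, Lemma~4.1]{DGV-mono} and \cite[Lemmas~3.2 and 3.4]{BDLS}, and lowering the level to reach later times is also done in \cite{BDLS}. We handle the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}.

The combination of a logarithmic estimate with Poincar\'e's inequality is Moser's \cite{Moser}; see \cite{KL,Liao} for his approach in homogeneous De Giorgi classes. On this point we depart from \cite{BDLS}, where logarithmic estimates are deliberately avoided. Finally, level sets are also estimated on individual time slices in \cite{HLZ,LZ}. Those papers first prove regularity in time, for $q=1$ and vector fields that are monotone, homogeneous and independent of $t$. No such step is needed here.

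\subsection{Notations and Definitions}\label{S:def}
We write $B_\varrho(x_o)$ for open balls in $\rr^N$, and $B_\varrho:=B_\varrho(0)$. Apart from the basic calculus of Sobolev functions, we use only the Sobolev and Poincar\'e inequalities, in the forms
\begin{align}
\int_A|w|\dd x&\le\gm(N)\,|A|^{\frac1N}\int_{B_1}|Dw|\dd x&&\text{for }w\in W^{1,1}_o(B_1),\ A\subset B_1\text{ measurable},\label{eq:Sob}\\
\int_{B_1}\!\int_{B_1}|w(x)-w(y)|\dd x\dd y&\le\gm(N)\int_{B_1}|Dw|\dd x&&\text{for }w\in W^{1,1}(B_1).\label{eq:Poin}
\end{align}

\subsubsection{Notion of Local Solution}
A local, weak solution to \eqref{eq:pde}--\eqref{eq:structure} is a function
\[
u\in C\big((0,T];L^{q+1}_{\rm loc}(E)\big)\cap L^p_{\rm loc}\big((0,T];W^{1,p}_{\rm loc}(E)\big)
\]
that satisfies
\[
\int_K|u|^{q-1}u\,\varphi\dd x\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_K\big[-|u|^{q-1}u\,\partial_t\varphi+\bA(x,t,u,Du)\cdot D\varphi\big]\dd x\dd t=0
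\]
for all $K\Subset E$, $[t_1,t_2]\subset(0,T]$ and $\varphi\in W^{1,q+1}(t_1,t_2;L^{q+1}(K))\cap L^p(t_1,t_2;W^{1,p}_o(K))$.

We need only test functions independent of time. Let $Q=B\times[t_1,t_2]$, where $B$ is a ball. From now on $b$ denotes any continuous, strictly increasing function satisfying \eqref{eq:B}, with $c_o$ and $m$ fixed. We write $u\in\cS(b;Q)$ if
\[
u\in L^\infty(Q)\cap C\big([t_1,t_2];L^1(B)\big)\cap L^p\big(t_1,t_2;W^{1,p}(B)\big)
\]
and there is a measurable field $\ba\colon Q\to\rr^N$ such that
\begin{equation}\label{eq:a}
\ba\cdot Du\ge C_o|Du|^p,\qquad|\ba|\le C_1|Du|^{p-1}\qquad\text{a.e.\ in }Q,
\end{equation}
and, for all $t_1\le s<t\le t_2$ and $\varphi\in W^{1,p}_o(B)$,
\begin{equation}\label{eq:weak}
\int_Bb(u)\varphi\dd x\Big|_s^t+\int_s^t\!\!\int_B\ba\cdot D\varphi\dd x\dd\tau=0.
\end{equation}
The solution in Theorem~\ref{Thm:main} belongs to $\cS(b;Q)$ whenever $\overline Q\subset E_T$, with $b(\sigma)=|\sigma|^{q-1}\sigma$ and $\ba=\bA(x,t,u,Du)$. By continuity in time, a bound on $u$ that holds a.e.\ in a cylinder holds a.e.\ on each of its time slices.

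\subsubsection{Intrinsic Scaling}\label{S:scaling}
To an interval $J$ we attach the time scale
\[
\theta_b(J):=\frac{|b(J)|}{|J|^{p-1}}.
\]
By \eqref{eq:B} and the monotonicity of $b$,
\begin{equation}\label{eq:theta}
c_o\bigg(\frac{|J|}{|I|}\bigg)^{p-1-m}\le\frac{\theta_b(I)}{\theta_b(J)}\le\bigg(\frac{|J|}{|I|}\bigg)^{p-1}\qquad\text{for }I\subset J.
\end{equation}
Let $u\in\cS(b;Q)$. For any interval $J=[\mu,\mu+\omega]$, radius $\varrho>0$ and point $(\bar x,\bar t\,)$, put
\begin{equation}\label{eq:scaling}
v(x,t):=\frac{u\big(\bar x+\varrho x,\ \bar t+\theta_b(J)\varrho^pt\big)-\mu}{\omega},\qquad
\tilde b(\sigma):=\frac{b(\mu+\omega\sigma)-b(\mu)}{|b(J)|}.
\end{equation}
A change of variables shows that $v\in\cS(\tilde b;\widetilde Q)$ on the transformed cylinder $\widetilde Q$, with the field $(\varrho/\omega)^{p-1}\ba$. The constants $C_o,C_1,c_o,m$ are unchanged. Moreover, $\tilde b$ is \emph{normalized}, by which we mean that $\tilde b(0)=0$ and $\tilde b(1)=1$. All of this remains true after the reflection
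\begin{equation}\label{eq:reflection}
v\mapsto1-v,\qquad\tilde b(\sigma)\mapsto1-\tilde b(1-\sigma),
\end{equation}
under which the field changes sign.

\section{Energy Estimates}

The two estimates we need come from the same computation.

\begin{proposition}\label{Prop:energy}
Let $b$ be normalized and let $u\in\cS(b;B\times[s,t])$ be non-negative. Let $\z\colon\overline B\to[0,1]$ be Lipschitz and vanish on $\partial B$. For $k\in(0,1]$ set $F_k(\sigma):=\int_\sigma^1(k-r)_+\dd b(r)$. Then
\begin{equation}\label{eq:Cacc}
\int_BF_k(u)\z^p\dd x\Big|_s^t+\frac{C_o}2\int_s^t\!\!\int_B\z^p|D(k-u)_+|^p\dd x\dd\tau\le\gm\int_s^t\!\!\int_B(k-u)_+^p|D\z|^p\dd x\dd\tau.
\end{equation}
If in addition $u\le1$, then for every $\eps>0$,
\begin{equation}\label{eq:log}
\frac{C_o}2\int_s^t\!\!\int_B\z^p|D\ln(u+\eps)|^p\dd x\dd\tau\le\eps^{1-p}|B|+\gm(t-s)\int_B|D\z|^p\dd x.
\end{equation}
\end{proposition}

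\begin{proof}
Let $f(\sigma)$ be either $(k-\sigma)_+$ or $(\sigma+\eps)^{1-p}$, and define the Stieltjes integral $F(\sigma):=\int_\sigma^1f\dd b$. Since $f$ is non-increasing,
\[
F(\sigma_2)-F(\sigma_1)\le-f(\sigma_2)\big(b(\sigma_2)-b(\sigma_1)\big)\qquad\text{for all }\sigma_1,\sigma_2\ge0.
\]
The function $G(\tau):=\int_BF(u(\cdot,\tau))\z^p\dd x$ is continuous, because $u$ is bounded and continuous in time with values in $L^1(B)$. For small $h>0$ and a.e.\ $\tau\in(s+h,t)$, use \eqref{eq:weak} on $[\tau-h,\tau]$ with $\varphi=f(u(\cdot,\tau))\z^p$. Together with the last inequality, this gives
\[
\frac{G(\tau)-G(\tau-h)}h\le\int_{B\times\{\tau\}}\ba_h\cdot D\big(f(u)\z^p\big)\dd x,\qquad\ba_h(\cdot,\tau):=\frac1h\int_{\tau-h}^\tau\ba(\cdot,\tau')\dd\tau'.
\]
Integrate over $(s+h,t)$ and let $h\downarrow0$. The Steklov averages $\ba_h$ converge to $\ba$ in $L^{\frac p{p-1}}$, so
\[
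G(t)-G(s)\le\int_s^t\!\!\int_B\ba\cdot D\big(f(u)\z^p\big)\dd x\dd\tau.
\]
By \eqref{eq:a} and Young's inequality, the integrand is at most
\[
-C_oX^p+pC_1X^{p-1}Z\le-\tfrac12C_oX^p+\gm Z^p.
\]
For the first choice of $f$ this holds with $X=\z|D(k-u)_+|$ and $Z=(k-u)_+|D\z|$, which proves \eqref{eq:Cacc}. For the second it holds with $X=\z|D\ln(u+\eps)|$ and $Z=|D\z|$, since $p-1\ge1$. This proves \eqref{eq:log}, because $0\le F\le\eps^{1-p}$ on $[0,1]$.
\end{proof}

\section{Preliminary Tools}

We begin with a De Giorgi type lemma whose smallness assumption is made at a single time.

\begin{lemma}\label{Lm:DG}
There are $\dl,\nu\in(0,1)$, depending only on the data, with the following property. Let $k>0$, let $t_2-t_1=\dl\,\theta_b([0,k])$, and let $u\in\cS(b;B_1\times[t_1,t_2])$ be non-negative. If
\[
\big|\{u(\cdot,t_1)<k\}\cap B_1\big|\le\nu,
\]
then $u(\cdot,t_2)\ge\frac12k$ a.e.\ in $B_{1/2}$.
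\end{lemma}

\begin{proof}
By \eqref{eq:scaling} with $J=[0,k]$ and $\varrho=1$, we may assume that $b$ is normalized, $k=1$ and $[t_1,t_2]=[0,\dl]$. We take $\nu:=\dl^{N+1}$ and choose $\dl$ at the end. The constants $\gm,\gm_1,\gm_2$ below do not depend on $\dl$ or $n$.

\emph{Step 1: An inequality for level sets.} One sequence serves for both radii and levels. For $n\ge0$ let
\[
r_n:=\tfrac12+2^{-n-1},\qquad A_n(t):=\{u(\cdot,t)<r_n\}\cap B_{r_n},\qquad y_n(t):=|A_n(t)|.
\]
Let $\z_n\colon\overline B_1\to[0,1]$ equal $1$ in $B_{r_{n+1}}$, vanish outside $B_{r_n}$, and satisfy $|D\z_n|\le2^{n+2}$. Put $w_n:=\z_n(r_n-u)_+$.

The left half $I$ of $[r_{n+1},r_n]$ has length $2^{-n-3}$. Hence $r_n-r\ge2^{-n-3}$ for $r\in I$, and $|b(I)|\ge c_o2^{-m(n+3)}$ by \eqref{eq:B} with $J=[0,1]$. As $u\ge0$ and $b$ is normalized, it follows that
\[
c_o2^{-(m+1)(n+3)}\chi_{A_{n+1}(t)}\le F_{r_n}(u)\z_n^p\le\chi_{A_n(t)}.
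\]
Also, using $(r_n-u)_+\le1$ and $X\le X^p+1$ for $X\ge0$, we have almost everywhere
\[
(r_n-u)_+|D\z_n|\le2^{n+2}\chi_{A_n(t)},\qquad|Dw_n|\le\z_n^p|D(r_n-u)_+|^p+2^{n+3}\chi_{A_n(t)}.
\]
Thus \eqref{eq:Cacc} with level $r_n$ and cutoff $\z_n$ yields, for every $s\in[0,\dl)$,
\begin{equation}\label{eq:level}
\sup_{[s,\dl]}y_{n+1}+\int_s^\dl\!\!\int_{B_1}|Dw_n|\dd x\dd t\le\gm^{n+1}\bigg(y_n(s)+\int_s^\dl y_n\dd t\bigg).
\end{equation}

\emph{Step 2: The first $N+1$ steps.} Since $y_n(0)\le\nu=\dl^{N+1}$, the choice $s=0$ gives
\[
\sup_{[0,\dl]}y_{n+1}\le\gm^{n+1}\Big(\dl^{N+1}+\dl\sup_{[0,\dl]}y_n\Big).
\]
We start from $y_0\le|B_1|$ and apply this for $n=0,\dots,N$. Each application gains a factor $\dl$, so
\begin{equation}\label{eq:start}
\sup_{[0,\dl]}y_{N+1}\le\gm_1\dl^{N+1}.
\end{equation}

\emph{Step 3: The remaining steps.} Set
\[
\tau_n:=(1-r_n)\dl,\qquad Y_n:=\dl^{-N-1}\int_{\tau_n}^\dl y_n\dd t.
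\]
The interval $[\tau_n,\tau_{n+1}]$ has length $2^{-n-2}\dl$, so it contains a time $s$ with $y_n(s)\le2^{n+2}\dl^NY_n$. For this $s$, the right-hand side of \eqref{eq:level} is at most $\gm^{n+1}\dl^NY_n$. Since $w_n\ge2^{-n-2}$ on $A_{n+1}(t)$, inequality \eqref{eq:Sob} gives
\[
y_{n+1}(t)\le\gm2^n\,y_{n+1}(t)^{\frac1N}\int_{B_1\times\{t\}}|Dw_n|\dd x\qquad\text{for a.e.\ }t.
\]
We integrate over $(\tau_{n+1},\dl)\subset(s,\dl)$ and bound both factors by \eqref{eq:level}. The result is $\dl^{N+1}Y_{n+1}\le\gm^{n+1}(\dl^NY_n)^{1+\frac1N}$. The powers of $\dl$ cancel, leaving
\[
Y_{n+1}\le\gm_2^{n+1}Y_n^{1+\frac1N}.
\]
By this recursion, the bound $Y_n\le\gm_2^{-N(n+N+1)}$ passes from $n$ to $n+1$. By \eqref{eq:start} we have $Y_{N+1}\le\gm_1\dl$, so the bound holds for $n=N+1$ if we choose
\[
\dl:=\gm_1^{-1}\gm_2^{-2N(N+1)}.
\]
Hence $Y_n\to0$. This means that $u\ge\frac12$ a.e.\ in $B_{1/2}\times[\frac12\dl,\dl]$, and therefore a.e.\ in $B_{1/2}$ at time $\dl$.
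\end{proof}

The second lemma supplies a time at which the first one applies.

\begin{lemma}\label{Lm:slice}
Let $\nu$ be as in Lemma~\ref{Lm:DG}. There is $\eps\in(0,\frac12)$, depending only on the data, such that the following holds with $L:=\eps^{1-p}$. If $b$ is normalized, $u\in\cS(b;B_2\times[0,L])$ and $0\le u\le1$, then for some $s\in[0,L]$ one of the sets
\[
A^-:=\{u(\cdot,s)<\eps\}\cap B_1,\qquad A^+:=\{u(\cdot,s)>1-\eps\}\cap B_1
\]
has measure at most $\nu$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:log} in $B_2\times[0,L]$ with $\z(x)=\min\{1,2-|x|\}$. By the choice of $L$,
\[
\int_0^L\!\!\int_{B_1}|D\ln(u+\eps)|^p\dd x\dd t\le\gm L,
\]
with $\gm$ independent of $\eps$. So for some $s\in[0,L]$, the function $w:=\ln(u(\cdot,s)+\eps)$ lies in $W^{1,p}(B_1)$ and satisfies $\|Dw\|_{L^p(B_1)}\le\gm$. Now $w\ge0$ on $A^+$ and $w\le\ln(2\eps)$ on $A^-$. Hence \eqref{eq:Poin} and H\"older's inequality give
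\[
|A^+|\,|A^-|\ln\frac1{2\eps}\le\int_{B_1}\!\int_{B_1}|w(x)-w(y)|\dd x\dd y\le\gm.
\]
With $\eps:=\frac12\exp(-\gm/\nu^2)$ we obtain $|A^+|\,|A^-|\le\nu^2$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}

\subsection{The Proof Begins}
Let $\dl,\nu,\eps,L$ be the constants of Lemmas~\ref{Lm:DG} and~\ref{Lm:slice}, and set
\[
\eta:=\frac12\Big(\frac{c_o\dl}{3L}\Big)^{\frac1{p-1-m}}\in\big(0,\tfrac12\big).
\]
We may assume $M>0$. With $b(\sigma)=|\sigma|^{q-1}\sigma$, put
\[
J_0:=[-M,M],\qquad\Theta:=2^{p-2}\theta_b(J_0)=M^{q+1-p}.
\]
Fix a compact set $\cK\subset E_T$ and a point $(x_o,t_o)\in\cK$, and let $d:=\dist_p(\cK;\Gamma)$. Then $B_d(x_o)\subset E$ and $\Theta d^p\le t_o$. Define $\varrho_n:=4^{-n-1}d/L$. We shall construct intervals $J_0\supset J_1\supset\cdots$ such that the cylinders
\[
Q_n:=B_{2\varrho_n}(x_o)\times\big[t_o-3L\theta_b(J_n)\varrho_n^p,\ t_o\big]
\]
are nested and
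\begin{equation}\label{eq:induction}
|J_n|=2M(1-\eta)^n,\qquad u\in J_n\ \text{ a.e.\ in }Q_n.
\end{equation}
The choice of $\varrho_0$ ensures $\overline{Q_0}\subset E_T$, so \eqref{eq:induction} holds for $n=0$.

\subsection{Reduction of Oscillation}
Suppose \eqref{eq:induction} holds for some $n$. Apply \eqref{eq:scaling} with $J=J_n$, $\varrho=\varrho_n$, and $(\bar x,\bar t\,)$ the center of the bottom of $Q_n$. We obtain a normalized $\tilde b$ and a function
\[
v\in\cS\big(\tilde b;B_2\times[0,3L]\big),\qquad0\le v\le1.
\]
By Lemma~\ref{Lm:slice}, after the reflection \eqref{eq:reflection} if necessary, there is $s\in[0,L]$ such that
\begin{equation}\label{eq:small}
\big|\{v(\cdot,s)<k\}\cap B_1\big|\le\nu\qquad\text{for all }k\in(0,\eps].
\end{equation}

Fix any $t\in[2L,3L]$, so that $L\le t-s\le3L$. We look for a level whose waiting time in Lemma~\ref{Lm:DG} is $t-s$. The function $\vartheta(k):=\theta_{\tilde b}([0,k])$ is continuous, and \eqref{eq:theta} with $J=[0,1]$ gives
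\[
c_ok^{-(p-1-m)}\le\vartheta(k)\le k^{1-p}\qquad\text{for }0<k\le1.
\]
Thus $\dl\vartheta(\eps)\le L\le t-s$, while $\vartheta(k)\to\infty$ as $k\downarrow0$ because $m<p-1$. Hence $\dl\vartheta(k)=t-s$ for some $k\in(0,\eps]$. This level satisfies $c_o\dl k^{-(p-1-m)}\le3L$, that is, $k\ge2\eta$. By \eqref{eq:small}, Lemma~\ref{Lm:DG} applies in $B_1\times[s,t]$ and yields $v(\cdot,t)\ge\eta$ a.e.\ in $B_{1/2}$. Since $t$ was arbitrary,
\[
v\ge\eta\qquad\text{a.e.\ in }B_{1/2}\times[2L,3L].
\]

Returning to $u$, we have found an interval $J_{n+1}\subset J_n$ of length $(1-\eta)|J_n|$ such that
\[
u\in J_{n+1}\qquad\text{a.e.\ in }B_{\varrho_n/2}(x_o)\times\big[t_o-L\theta_b(J_n)\varrho_n^p,\ t_o\big].
\]
This cylinder contains $Q_{n+1}$. Indeed, $2\varrho_{n+1}=\varrho_n/2$, and by \eqref{eq:theta} and $\eta<\frac12$,
\[
3\theta_b(J_{n+1})\varrho_{n+1}^p\le3\cdot2^{p-1}4^{-p}\,\theta_b(J_n)\varrho_n^p\le\theta_b(J_n)\varrho_n^p.
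\]
This proves \eqref{eq:induction} for all $n$.

\subsection{The Proof Concluded}
Define $\beta\in(0,1)$ by $4^{-\beta}=1-\eta$, and let $\kappa:=c_o/(8L)$. By \eqref{eq:theta} we have $\theta_b(J_n)\ge c_o\theta_b(J_0)=c_o2^{2-p}\Theta$. Consequently
\[
\mathcal C_r(x_o,t_o):=B_r(x_o)\times[t_o-\Theta r^p,t_o]\subset Q_n\qquad\text{if }r\le\tfrac12c_o\varrho_n=4^{-n}\kappa d.
\]
Given $0<r\le\kappa d$, take the largest such $n$. Then \eqref{eq:induction} gives
\begin{equation}\label{eq:decay}
\essosc_{\mathcal C_r(x_o,t_o)}u\le2M\,4^{-n\beta}\le2M\Big(\frac{4r}{\kappa d}\Big)^\beta.
\end{equation}
This bound is uniform for vertices in any compact subset of $E_T$. For small $r$, the cylinder $\mathcal C_r\big(x,\min\{t+\frac12\Theta r^p,T\}\big)$ is a neighborhood of $(x,t)$ relative to $E_T$. So every point has neighborhoods on which the essential oscillation of $u$ is arbitrarily small, and $u$ has a continuous representative.

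Finally, let $(x_1,t_1),(x_2,t_2)\in\cK$ be distinct points with $t_2\le t_1$, and put
\[
r:=|x_1-x_2|+\Theta^{-\frac1p}|t_1-t_2|^{\frac1p}.
\]
If $r\le\kappa d$, then $(x_2,t_2)$ lies in the closure of $\mathcal C_r(x_1,t_1)$, and \eqref{eq:decay} yields
\[
|u(x_1,t_1)-u(x_2,t_2)|\le2M\Big(\frac{4r}{\kappa d}\Big)^\beta.
\]
If $r>\kappa d$, the same inequality follows from $|u|\le M$. Since $\Theta^{-\frac1p}=M^{\frac{p-q-1}p}$, Theorem~\ref{Thm:main} holds with $\gm=8/\kappa$. \qed

\appendix
\section{On the Power Nonlinearity}\label{App}

\begin{lemma}
For $q>0$, the function $b(\sigma)=|\sigma|^{q-1}\sigma$ satisfies the inequality in \eqref{eq:B} with $m=\max\{1,q\}$ and a constant $c_o$ depending only on $q$.
\end{lemma}

\begin{proof}
Write $\|I\|:=\max_{\sigma\in I}|\sigma|$. There is $c=c(q)\in(0,1]$ such that
\[
c\,\|I\|^{q-1}|I|\le|b(I)|\le c^{-1}\|I\|^{q-1}|I|\qquad\text{for every interval }I.
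\]
Indeed, $b$ is odd and homogeneous, so it suffices to consider $I=[\sigma,1]$ with $-1\le\sigma<1$. There the quotient $(1-b(\sigma))/(1-\sigma)$ is positive and continuous, and it tends to $q$ as $\sigma\uparrow1$.

Now let $I\subset J$. From $\|I\|\le\|J\|\le\|I\|+|J|$ and $|I|\le2\|I\|$ we get
\[
\frac{|I|}{3|J|}\le\frac{\|I\|}{\|J\|}\le1.
\]
Using the right inequality if $q\le1$ and the left one if $q>1$, we conclude that
\[
\frac{|b(I)|}{|b(J)|}\ge c^2\bigg(\frac{\|I\|}{\|J\|}\bigg)^{q-1}\frac{|I|}{|J|}\ge c^2\,3^{1-m}\bigg(\frac{|I|}{|J|}\bigg)^m.\qedhere
\]
\end{proof}

\end{document}
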